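\documentclass[oneside, reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{thmjets}{Theorem~\ref{thm:jets}}
\newtheorem*{thmten}{Theorem~\ref{thm:ten}}
\newtheorem*{thmneg}{Theorem~\ref{thm:neg}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Hex}{\mathrm{Hex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The small-scale expansion of magnitude is arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
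The magnitude function of a finite metric space has a Laurent expansion at scale zero. Its limit there is generically 1, but is known to take every real value, and the value $+\infty$, on special spaces. We prove that the expansion itself can be prescribed to any finite order: every real Laurent polynomial is the beginning of the expansion for some finite metric space, and every rational one is the beginning of the expansion for some connected graph. We also show that every limit in $[-\infty,+\infty]$ is attained on ten points, where the smallest known examples with a limit outside $[1,\infty)$ had twelve. For $n$-point spaces of negative type, we determine the supremum of the limit to within an additive error of 2.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a measure of size for metric spaces, which Leinster obtained by specializing an Euler characteristic for enriched categories \cite{Leinster2013}. Applied to all the rescalings of a finite space, it gives a function that is usually read as the number of points one can distinguish at each scale. That reading suggests that the function should be close to 1, and well behaved, when the scale is small. This paper determines what its Laurent expansion at scale zero can look like, to any finite order.

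All metric spaces here are finite and nonempty. For such a space $X$ and $t>0$, write $tX$ for $X$ with its distances multiplied by $t$, and $Z_{tX}$ for the matrix $(e^{-td(x,y)})_{x,y\in X}$. When this matrix is invertible, the \emph{magnitude} of $tX$ is
\[
|tX|=\one^\top Z_{tX}^{-1}\one,
\]
where $\one$ is the all-ones vector. The determinant of $Z_{tX}$ is an entire function of $t$ which tends to 1 as $t\to+\infty$. So $|tX|$ is defined for all small $t>0$ and has a Laurent expansion at $t=0$, which we call the \emph{small-scale expansion}. In particular, the \emph{small-scale limit} $\lim_{t\to0}|tX|$, always taken through positive $t$, exists in $[-\infty,+\infty]$.

Two classes of spaces will receive special attention. A finite connected graph is a metric space under the shortest path metric; its distances are integers, so its small-scale expansion has rational coefficients. A space is of \emph{negative type} if $\sum_{x,y} v_xv_yd(x,y)\leq0$ whenever $\sum_x v_x=0$, or equivalently if $Z_{tX}$ is positive definite for all $t>0$ \cite[Theorem 3.3]{Meckes2013}.

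\subsection*{The failure of the one-point property}

A space has the \emph{one-point property} if its small-scale limit is 1. The first finite space without this property, a six-vertex graph with limit $6/5$, was found by Willerton \cite[Example 2.2.8]{Leinster2013}. Roff and Yoshinaga proved that the property holds generically, and that nevertheless every real number $R\geq1$ is the small-scale limit of some finite space \cite[Theorems 2.3 and 3.8]{RY}. They asked whether the limit can be less than 1, whether it is bounded in terms of cardinality, and whether it can be infinite.

These questions have now been answered. Kamiyama constructed twelve-point spaces with any prescribed real limit $R\neq1$ \cite[Prop.~5.2]{Kamiyama}, and Pendyala found a member of Kamiyama's family whose magnitude function has a simple pole at zero, with limit $+\infty$ \cite[Theorem 3.2]{Pendyala}. In the other direction, Kamiyama showed that the eight- and ten-point versions of that construction never give a finite limit below 1 \cite[Prop.~5.1]{Kamiyama}, and Gomi showed that no six-point space at all has such a limit \cite[Theorem 1.3]{Gomi}.

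This work leads to three further questions.
\begin{enumerate}
\item The limit is determined by the leading term of the small-scale expansion. Which \emph{expansions} occur, and which of them occur for graphs?
\item Are twelve points needed to realize every limit?
\item How large can the limit be for an $n$-point space of negative type?
\end{enumerate}

\subsection*{Summary of results}

Our main theorem, proved in Section~\ref{sec:jets}, answers question (1) to every finite order. There is no constraint for metric spaces, and rationality is the only constraint for graphs.

\begin{thmjets}
For every $P\in\R[t,t^{-1}]$ and every $N\in\mathbb{N}$ there is a finite metric space $X$ such that
\[
|tX|=P(t)+O(t^N)\quad\text{as }t\to0.
\]
If $P$ has rational coefficients, then $X$ can be taken to be a connected graph.
\end{thmjets}

The case in which $P$ is constant and $N=1$ is the statement that every real number is a small-scale limit. The theorem also gives poles of every order with arbitrary principal parts, and spaces with the one-point property whose first $N$ derivatives at zero are arbitrary. It shows that the set of small-scale limits of connected graphs is exactly $\Q\cup\{\pm\infty\}$.

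The spaces produced by that proof are large. In Section~\ref{sec:ten} we use a different construction to show that the answer to question (2) is no.

\begin{thmten}
For every $R\in[-\infty,+\infty]$ and every $n\geq10$ there is an $n$-point metric space $X$ such that $\lim_{t\to0}|tX|=R$.
\end{thmten}

For a space of negative type with $n\geq2$ points, the magnitude is at least 1, and Asao and Gomi have shown that it is less than $n$ \cite{AsaoGomi}. In Section~\ref{sec:neg} we prove that in the small-scale limit the upper bound can be halved, and that the resulting bound is within 2 of the truth.

\begin{thmneg}
If $X$ is a metric space of negative type with $n\geq2$ points, then $\lim_{t\to0}|tX|\leq n/2$. For $n\geq4$, every number in the interval $\left[1,\frac n2-2+\frac{2}{n-2}\right]$ is the small-scale limit of an $n$-point metric space of negative type.
\end{thmneg}

We leave the following questions open.
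\begin{enumerate}
\item By Theorem~\ref{thm:ten} and Gomi's theorem, the smallest space with a finite small-scale limit below 1 has between seven and ten points. What is the exact number?
\item Is $\frac n2-2+\frac{2}{n-2}$ the largest small-scale limit of an $n$-point space of negative type, for every $n\geq4$?
\item How many points are needed for a pole of a given order at $t=0$?
\end{enumerate}

\section{The small-scale expansion can be prescribed to any order}
\label{sec:jets}

We will build spaces using two standard operations. The \emph{$\ell_1$-product} $X\times Y$ carries the sum of the metrics on its factors. The \emph{wedge} $X\vee Y$ is formed by identifying a point of $X$ with a point of $Y$, distances between the two parts being measured through the common point. Both operations take connected graphs to connected graphs, and by \cite[\S2.3]{Leinster2013} they satisfy
\begin{equation}\label{eq:operations}
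|t(X\times Y)|=|tX|\,|tY|,\qquad |t(X\vee Y)|=|tX|+|tY|-1.
\end{equation}
If $Z_{tX}$ and $Z_{tY}$ are invertible, then so are the matrices of the product and the wedge. Indeed, the first is $Z_{tX}\otimes Z_{tY}$, and taking the Schur complement at the common point shows that the second has determinant $\det Z_{tX}\det Z_{tY}$.

Products were used in \cite{RY} to amplify a failure of the one-point property, and wedges in \cite[\S3]{Pendyala} to cancel one failure against another. We will show that together they generate every rational expansion to any order, starting from the complete graphs and two exceptional graphs. Our first task is to construct those two.

As in \cite{Leinster2019}, for a space $X$ with integer distances we put $q=e^{-t}$ and write $\Mag(X)\in\Q(q)$ for $|tX|$ regarded as a function of $q$. Its value at $q=0$ is $\#X$.

\begin{definition}
Let $A$ and $B$ be nonempty finite graphs, not necessarily connected. For $i\in\mathbb{Z}/6\mathbb{Z}$, let $V_i$ be a copy of $A$ if $i$ is even and a copy of $B$ if $i$ is odd. The connected graph $\Hex(A,B)$ is obtained from the disjoint union of the $V_i$ by joining every vertex of $V_i$ to every vertex of $V_{i+1}$, for each $i$.
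\end{definition}

For $i\neq j$, the distance from a vertex of $V_i$ to a vertex of $V_j$ is the distance from $i$ to $j$ in the six-cycle. Two distinct vertices in the same $V_i$ are at distance 1 if they are adjacent and 2 otherwise. Let $\widehat A$ denote the vertex set of $A$ with this last metric, and put
\[
N_A=\frac{1}{\Mag(\widehat A)},\qquad \xi_A=N_A-(2q-2q^2+q^3).
\]
The next lemma is a two-block calculation of the kind found in \cite[Theorem 3.3]{RY} and \cite[Prop.~3.2]{Kamiyama}.

\begin{lemma}\label{lem:hex}
For all nonempty finite graphs $A$ and $B$,
\[
\frac{3}{\Mag(\Hex(A,B))}=2q+q^3+\frac{\xi_A\xi_B}{\xi_A+\xi_B}.
\]
\end{lemma}

\begin{proof}
The vector $w_A=N_AZ_{t\widehat A}^{-1}\one$ has entries summing to 1 and satisfies $Z_{t\widehat A}w_A=N_A\one$. Define $w_B$ similarly. Let $w$ be the vector equal to $\alpha w_A$ on each even block and to $\beta w_B$ on each odd block. Writing $p=2q+q^3$, the equation $Z_{t\Hex(A,B)}w=\one$ becomes
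\[
(N_A+2q^2)\alpha+p\beta=1,\qquad p\alpha+(N_B+2q^2)\beta=1.
\]
Since $N_A+2q^2=\xi_A+p$, and likewise for $B$, a solution is $\alpha=\xi_B/\Delta$ and $\beta=\xi_A/\Delta$, where $\Delta=\xi_A\xi_B+p(\xi_A+\xi_B)$. Both $\Delta$ and $\xi_A+\xi_B$ are nonzero in $\Q(q)$, as they are positive at $q=0$. The magnitude is $3(\alpha+\beta)$, and the formula follows.
\end{proof}

In the two examples below we put $u=1-q$, so that
\[
\xi_A=N_A-(1-u+u^2-u^3).
\]

\begin{example}[A graph with small-scale limit $15/16$]\label{eg:below}
Let $A$ be the complete graph $K_2$, let $B$ consist of four isolated vertices, and let $G_1=\Hex(A,B)$. Then $N_A=(1+q)/2$ and $N_B=(1+3q^2)/4$, so
\[
\xi_A=\tfrac12u-u^2+O(u^3),\qquad \xi_B=-\tfrac12u-\tfrac14u^2+O(u^3).
\]
Thus $\xi_A\xi_B/(\xi_A+\xi_B)\to1/5$ as $u\to0$, and Lemma~\ref{lem:hex} gives
\[
\lim_{t\to0}|tG_1|=\frac{3}{3+1/5}=\frac{15}{16}.
\]
\end{example}

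\begin{example}[A graph whose magnitude has a pole at $t=0$]\label{eg:pole}
Let $A$ be a single vertex, so that $\xi_A=u-u^2+O(u^3)$. Let $B$ be the disjoint union of two trees: the star with four leaves, and the tree obtained from a three-vertex path by attaching two leaves at each end. Let $G_2=\Hex(A,B)$.

Write $W$ for the adjacency matrix of $B$. Solving $Wx=-2x$ from the leaves inwards shows that each tree supports exactly one solution up to scale. It takes the value 1 at every leaf, the value $-2$ at the centre of the star, and the values $-2,2,-2$ along the path. Each of these two vectors has entries summing to 2, and their squared norms are 8 and 16. So the orthogonal projection of $\one$ onto $\ker(W+2I)$ has squared norm $\frac48+\frac4{16}=\frac34$.

Now
\[
Z_{t\widehat B}=q^2\one\one^\top+M,\quad\text{where}\quad M=qu\bigl(W+(2+u/q)I\bigr).
\]
By the spectral decomposition of $W$, we have $\one^\top M^{-1}\one=\frac34u^{-2}+O(u^{-1})$. Since $Z_{t\widehat B}M^{-1}\one=(q^2\one^\top M^{-1}\one+1)\one$, it follows that
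\[
N_B=q^2+\frac{1}{\one^\top M^{-1}\one}=1-2u+\tfrac73u^2+O(u^3),
\]
and hence $\xi_B=-u+\frac43u^2+O(u^3)$. Thus $\xi_A\xi_B/(\xi_A+\xi_B)\to-3$. By Lemma~\ref{lem:hex}, the reciprocal of $|tG_2|$ tends to 0, so $|tG_2|$ has a pole at $t=0$.
\end{example}

\begin{theorem}\label{thm:jets}
For every $P\in\R[t,t^{-1}]$ and every $N\in\mathbb{N}$ there is a finite metric space $X$ such that
\[
|tX|=P(t)+O(t^N)\quad\text{as }t\to0.
\]
If $P$ has rational coefficients, then $X$ can be taken to be a connected graph.
\end{theorem}

For the proof we identify $|tX|$ with its small-scale expansion, and give the fields of formal Laurent series $\Q((t))\subset\R((t))$ the $t$-adic topology. Let $\mathcal{G}\subseteq\Q((t))$ be the closure of the set of expansions of connected graphs. Thus $f\in\mathcal{G}$ if and only if for every $N$ there is a connected graph $G$ with $|tG|-f\in t^N\Q[[t]]$. Define $\mathcal{M}\subseteq\R((t))$ in the same way, using all finite metric spaces. The theorem says that $\mathcal{G}=\Q((t))$ and $\mathcal{M}=\R((t))$. We need two lemmas.

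\begin{lemma}\label{lem:ring}
Both $\mathcal{G}$ and $\mathcal{M}$ are subrings of $\R((t))$.
\end{lemma}

\begin{proof}
Addition and multiplication are $t$-adically continuous. So by \eqref{eq:operations}, the set $\mathcal{G}$ is closed under multiplication and under the operation $f\vee g=f+g-1$. It contains 1, the magnitude of a point.

Let $G_0$ be a wedge of sixteen copies of the graph $G_1$ of Example~\ref{eg:below}. Then $|tG_0|=16|tG_1|-15$ lies in $t\Q[[t]]$. Its powers converge to 0, so $0\in\mathcal{G}$. Hence $\mathcal{G}$ contains $0\vee0=-1$, then $0\vee(-1)=-2$, and then $(-1)(-2)=2$. It is therefore closed under negation, and also under addition, because $f+g=(f\vee g)\vee2$. The same argument applies to $\mathcal{M}$.
\end{proof}

\begin{lemma}\label{lem:ideal}
The ring $\mathcal{G}$ contains $t\Q[[t]]$.
\end{lemma}

\begin{proof}
Put $s=e^t-1$. The complete graph $K_n$ has magnitude function
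\[
|tK_n|=\frac{n}{1+(n-1)e^{-t}}=(1+s)\sum_{k=0}^\infty\left(-\frac sn\right)^k.
\]
Fix integers $1\leq l<N$. The Vandermonde matrix $(i^{-k})$, with $1\leq i\leq N$ and $0\leq k<N$, is invertible over $\Q$. So there are integers $c_1,\dots,c_N$ and $\delta>0$ such that, for $0\leq k<N$, the sum $\sum_ic_ii^{-k}$ equals $\delta$ if $k=l$ and vanishes otherwise. For every positive integer $m$ we then have
\[
\sum_{i=1}^Nc_i\,|tK_{mi}|\equiv\frac{\delta}{m^l}(1+s)(-s)^l\pmod{t^N},
\]
and by Lemma~\ref{lem:ring} every integer multiple of the left-hand side lies in $\mathcal{G}$. As $l\geq1$, a rational number with denominator $b>0$ is an integer multiple of $\delta/m^l$ for $m=b\delta$. Thus every rational multiple of $(1+s)s^l$ is congruent modulo $t^N$ to an element of $\mathcal{G}$.

The series $(1+s)s^l=t^l+O(t^{l+1})$, for $1\leq l<N$, form a basis of $t\Q[[t]]/t^N\Q[[t]]$. So every element of $t\Q[[t]]$ is congruent modulo $t^N$ to an element of $\mathcal{G}$. Since $N$ is arbitrary and $\mathcal{G}$ is closed, the lemma follows.
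\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Let $g=|tG_2|\in\mathcal{G}$, which has a pole by Example~\ref{eg:pole}. Given $f\in\Q((t))$, choose $m$ so large that $fg^{-m}\in t\Q[[t]]$. Then $f=(fg^{-m})g^m$ lies in $\mathcal{G}$, by Lemmas~\ref{lem:ring} and~\ref{lem:ideal}. Hence $\mathcal{G}=\Q((t))$.

In particular, the ring $\mathcal{M}$ contains $t$ and $t^{-1}$. Metrics can be rescaled, so $\mathcal{M}$ is closed under the substitution $t\mapsto\lambda t$ for every real $\lambda>0$. It therefore contains $(\lambda t)t^{-1}=\lambda$. It follows that $\mathcal{M}$ contains $\R[t,t^{-1}]$ and, being closed, equals $\R((t))$.
\end{proof}

The same operations give an approximation theorem on a whole interval of scales. It uses only the fact that every real number is a small-scale limit.

\begin{corollary}
Let $f\colon[0,T]\to\R$ be continuous and let $\varepsilon>0$. There is a finite metric space $X$ such that, for every $t\in(0,T]$, the magnitude $|tX|$ is defined and is within $\varepsilon$ of $f(t)$.
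\end{corollary}

\begin{proof}
Consider the spaces $X$ with finite small-scale limit for which $Z_{tX}$ is invertible throughout $(0,T]$. Their magnitude functions extend to elements of $C[0,T]$; let $\mathcal{A}$ be the uniform closure of these. If $X$ is any space with small-scale limit $R\in\R$, then $\lambda X$ belongs to this class for small $\lambda>0$, and its magnitude function converges uniformly to $R$ as $\lambda\to0$. So $\mathcal{A}$ contains all constants. It is closed under products and under $(g,h)\mapsto g+h-1$, so it is a real algebra. It contains $|tK_2|=2/(1+e^{-t})$, which separates points. By the Stone--Weierstrass theorem, $\mathcal{A}=C[0,T]$.
\end{proof}

\begin{remark}
The error term cannot be removed from Theorem~\ref{thm:jets}. For instance, no magnitude function is equal to $t$ near zero: it would then equal $t$ for all large $t$ by analytic continuation, whereas $|tX|\to\#X$ as $t\to\infty$.
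\end{remark}

\section{The small-scale limit of a ten-point space can take any value}
\label{sec:ten}

We start with a formula for the magnitude of a space whose distance matrix is degenerate in exactly one direction. It refines the formula for the limit in \cite[Remark 2.4]{RY}, and will let us read off the sign of a pole.

Let $X_1,\dots,X_k$ be the orbits of some group of isometries of $X$. Let $\bar Z(t)$ and $D_j$ be the symmetric $k\times k$ matrices obtained by averaging $e^{-td(x,y)}$ and $d(x,y)^j$, respectively, over each product of two orbits. Thus
\[
\bar Z(t)=\one\one^\top-tD_1+\tfrac12t^2D_2-\cdots.
\]
If a vector in $\R^X$ is constant on orbits and its totals on the orbits form the vector $m\in\R^k$, then its image under $Z_{tX}$ is constant on orbits, with values $\bar Z(t)m$. So for small $t>0$ the matrix $\bar Z(t)$ is invertible, and $|tX|=\one^\top\bar Z(t)^{-1}\one$.

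We regard these matrices as bilinear forms. Given a nonzero $v\in\R^k$ and a complement $U$ to $\R v$, let $M$ be the restriction of the form $\bar Z(t)$ to $U$, and let $b$ be the restriction of the functional $v^\top\bar Z(t)$ to $U$. When $M$ is nondegenerate, the Schur complement
\[
\sigma(t)=v^\top\bar Z(t)v-b^\top M^{-1}b
\]
is defined, and does not depend on the basis of $U$ used to compute it.

\begin{lemma}\label{lem:schur}
Suppose that the restriction of $D_1$ to $\one^\perp$ has one-dimensional radical $\R v$, so that $D_1v=\gamma\one$ for some $\gamma\in\R$. Then $\sigma(t)$ is defined for small $t>0$ and is given by a convergent series $\sigma_2t^2+\sigma_3t^3+\cdots$, with
\[
\sigma_2=\tfrac12v^\top D_2v-\gamma^2.
\]
Moreover,
\begin{equation}\label{eq:schur}
|tX|=1+O(t)+\frac{\gamma^2t^2+O(t^3)}{\sigma(t)}.
\end{equation}
Among metrics satisfying the hypothesis with the same orbits and the same $v$ and $U$, each $\sigma_j$ depends continuously on the distances.
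\end{lemma}

\begin{proof}
Choose a basis of $U$ whose first vector has entries summing to 1 and whose other vectors lie in $\one^\perp$. In this basis the functional $\one^\top$ has coordinates $e=(1,0,\dots,0)^\top$. The space $U\cap\one^\perp$ is a complement to $\R v$ in $\one^\perp$, so the matrix $D'$ of $D_1$ on this space is invertible. We have
\[
M=\begin{pmatrix}1+O(t)&O(t)\\O(t)&-tD'+O(t^2)\end{pmatrix}
=\begin{pmatrix}1&0\\0&tI\end{pmatrix}
\begin{pmatrix}1+O(t)&O(t)\\O(1)&-D'+O(t)\end{pmatrix}.
\]
The last matrix is analytic in $t$ and in the distances, and is invertible at $t=0$. So $tM^{-1}$ is analytic in the same variables near $t=0$, and
\[
M^{-1}=O(t^{-1}),\qquad M^{-1}e=O(1),\qquad e^\top M^{-1}e=1+O(t).
\]
Since $b=-\gamma te+O(t^2)$, we obtain
\[
b^\top M^{-1}e=-\gamma t+O(t^2),\qquad b^\top M^{-1}b=\gamma^2t^2+O(t^3).
\]
Also $v^\top\bar Z(t)v=\frac12t^2v^\top D_2v+O(t^3)$. This proves the statements about $\sigma$. Finally, $\sigma(t)\neq0$ for small $t>0$ because $\bar Z(t)$ is invertible, and since $\one^\top v=0$, block inversion gives
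\[
\one^\top\bar Z(t)^{-1}\one=e^\top M^{-1}e+\frac{(b^\top M^{-1}e)^2}{\sigma(t)}.
\]
This is \eqref{eq:schur}.
\end{proof}

To realize every limit, we need a family in which $\sigma_2$ passes through zero while $\gamma\neq0$. We obtain one by placing side by side two copies of the complete bipartite graph $K_{2,3}$, which is not of negative type, and varying the gap between them.

\begin{definition}
Let $Y=\{a_1,a_2,b_1,b_2,b_3\}$, with $d(a_i,b_j)=3$ for all $i,j$ and all other nonzero distances equal to 6. Put $Y_1=\{a_1\}$, $Y_2=\{a_2\}$ and $Y_3=\{b_1,b_2,b_3\}$, and let $Y'=Y_1'\sqcup Y_2'\sqcup Y_3'$ be a second copy of $Y$. For parameters
\[
0<\eta\leq1,\qquad 0\leq c\leq\eta,\qquad L\geq3,
\]
let $X(\eta,c,L)$ be the set $Y\sqcup Y'$, with the distance between any point of $Y_i$ and any point of $Y_j'$ equal to $L+E_{ij}$, where
\[
E=\begin{pmatrix}\eta&6-2\eta&3+c\\6-2\eta&4\eta&3+c\\3-c&3-c&4\end{pmatrix}.
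\]
\end{definition}

This is a metric space. Indeed, a triangle meeting both $Y$ and $Y'$ has two sides crossing between the copies, each of length at least 3, and a third side of length at most 6. So it is enough to see that the crossing sides differ by at most the length of the third. This holds because, in each row and each column of $E$, the first two entries differ from each other by at most 6 and from the last entry by at most 3.

\begin{theorem}\label{thm:ten}
For every $R\in[-\infty,+\infty]$ and every $n\geq10$ there is an $n$-point metric space $X$ such that $\lim_{t\to0}|tX|=R$.
\end{theorem}

The proof rests on two lemmas, for which we fix some notation. Permuting $Y_3$ and $Y_3'$ gives a group of isometries of $X(\eta,c,L)$ with orbits $Y_1,Y_2,Y_3,Y_1',Y_2',Y_3'$. Put $C=L\one\one^\top+E$, and write $C^{\odot j}$ for its entrywise $j$th power. For $j\geq1$,
\[
D_j=\begin{pmatrix}P_j&C^{\odot j}\\(C^{\odot j})^\top&P_j\end{pmatrix},
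\quad\text{where}\quad
P_j=\begin{pmatrix}0&6^j&3^j\\6^j&0&3^j\\3^j&3^j&\frac23\cdot6^j\end{pmatrix}.
\]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put
\[
w=(2,1,-3)^\top,\qquad z=(1,-2,0)^\top,\qquad L_\eta=6+8\eta-3\eta^2.
\]
Then $\one$ and $z$ form a basis of $w^\perp$, and
\begin{equation}\label{eq:data}
\begin{gathered}
E=P_1+\eta zz^\top+c(\one e_3^\top-e_3\one^\top),\\
P_1w=(-3,3,-3)^\top,\qquad P_2w=(9,45,-45)^\top.
\end{gathered}
\end{equation}
Call a vector in $\R^3\oplus\R^3$ \emph{even} if it has the form $(x,x)$ and \emph{odd} if it has the form $(x,-x)$. When $c=0$ the matrix $C$ is symmetric, so the even vectors are orthogonal to the odd ones for $\bar Z(t)$ and for every $D_j$. We take $v=(w,-w)$, and let $U$ be spanned by the even vectors together with the odd vectors $(x,-x)$ for which $x$ lies in $U_0=\operatorname{span}(e_1,e_3)$.

\begin{lemma}\label{lem:sigma2}
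Fix $\eta\in(0,1]$. For $c\geq0$ and $(c,L)$ sufficiently close to $(0,L_\eta)$, the space $X(\eta,c,L)$ satisfies the hypothesis of Lemma~\ref{lem:schur}, with
\[
\gamma=3c,\qquad \sigma_2=12(L_\eta-L)+9c^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:data} we have $Cw=P_1w-3c\one$ and $C^\top w=P_1w+3c\one$, so $D_1v=3c\one$. We must check that $D_1$ is nondegenerate on $\one^\perp/\R v$. This is an open condition, so it suffices to do so when $c=0$.

The space $\one^\perp$ is the sum of the odd vectors and the even vectors $(x,x)$ with $\one^\top x=0$. On odd vectors, $D_1$ is the form $-2(L\one\one^\top+\eta zz^\top)$ in $x$, whose radical is $\R w$. On the even vectors in question it is the form $2(2P_1+\eta zz^\top)$. In the basis $w$, $(1,0,-1)^\top$ this has matrix $2\diag(12,\eta-4)$, which is invertible. The hypothesis therefore holds.

To compute $\sigma_2$, note that $w^\top P_2w=198$ and $w^\top Ew=6$, while
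\begin{align*}
w^\top E^{\odot2}w&=4\eta^2+4(6-2\eta)^2+16\eta^2-9(3+c)^2-9(3-c)^2+144\\
&=126-96\eta+36\eta^2-18c^2.
\end{align*}
Hence
\[
\tfrac12v^\top D_2v=w^\top P_2w-2L\,w^\top Ew-w^\top E^{\odot2}w=12(L_\eta-L)+18c^2,
\]
and subtracting $\gamma^2=9c^2$ gives the result.
\end{proof}

\begin{lemma}\label{lem:sigma3}
For the space $X(\eta,0,L_\eta)$, the coefficient $\sigma_3$ is positive when $\eta=1$ and negative when $\eta$ is sufficiently small.
\end{lemma}

\begin{proof}
Write $L=L_\eta$. As $c=0$ and $v$ is odd, the even vectors do not contribute to $\sigma(t)$. On odd vectors, $\bar Z(t)$ is the form
\[
2\left(tS_1-\tfrac12t^2S_2+\tfrac16t^3S_3-\cdots\right),\quad\text{where}\quad S_j=C^{\odot j}-P_j.
\]
Here $S_1=L\one\one^\top+\eta zz^\top$, so $S_1w=0$. By Lemma~\ref{lem:sigma2} we have $w^\top S_2w=-\sigma_2=0$, so $S_2w=\lambda\one+\mu z$ for some $\lambda$ and $\mu$. The first and third entries of
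\[
S_2w=2LP_1w+E^{\odot2}w-P_2w
\]
are $-6L-24\eta+6\eta^2$ and $24-6L$. Therefore
\[
\lambda=24-6L,\qquad \mu=6\eta^2-24\eta-24.
\]
In the basis of $U_0$ dual to the functionals $\one^\top$ and $z^\top$, the form $S_1$ has matrix $\diag(L,\eta)$ and the functional $w^\top S_2$ has coordinates $(\lambda,\mu)$. Substituting into the definition of $\sigma(t)$ gives
\begin{equation}\label{eq:sigma3}
\sigma_3=\frac13w^\top S_3w-\frac12\left(\frac{\lambda^2}{L}+\frac{\mu^2}{\eta}\right).
\end{equation}

As $\eta\to0$ we have $L\to6$ and $\mu\to-24$, while $\lambda$ and $S_3$ stay bounded. So $\sigma_3\to-\infty$. When $\eta=1$ we have $L=11$, $\lambda=\mu=-42$ and
\[
C=\begin{pmatrix}12&15&14\\15&15&14\\14&14&15\end{pmatrix}.
\]
Then $w^\top C^{\odot3}w=4770$ and $w^\top P_3w=1674$, so \eqref{eq:sigma3} gives
\[
\sigma_3=1032-882\cdot\frac{12}{11}=\frac{768}{11}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
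By \eqref{eq:operations}, taking the wedge with $K_2$ adds a point without changing the small-scale limit. So we may assume that $n=10$. For $R=1$, take $K_{10}$.

For real $R\neq1$, take $\eta=1$ and
\[
L=L_\eta+\frac{3c^2}{4}\left(1-\frac1{R-1}\right),
\]
with $c>0$ small enough for Lemma~\ref{lem:sigma2} to apply. Then $\sigma_2=9c^2/(R-1)$, so by \eqref{eq:schur} the small-scale limit of $X(\eta,c,L)$ is $1+\gamma^2/\sigma_2=R$.

For $R=\pm\infty$, use Lemma~\ref{lem:sigma3} to fix $\eta$ such that the coefficient $\sigma_3$ of $X(\eta,0,L_\eta)$ has the sign of $R$. Let $X=X(\eta,c,L_\eta+\frac34c^2)$. For small $c>0$ this space has $\sigma_2=0$, and by continuity its coefficient $\sigma_3$ still has the sign of $R$. Now \eqref{eq:schur} gives
\[
|tX|=\frac{9c^2}{\sigma_3}\cdot\frac1t+O(1),
\]
which tends to $R$.
\end{proof}

\section{In negative type the limit is at most half the cardinality}
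\label{sec:neg}

By Schoenberg's theorem \cite{Schoenberg}, a finite metric space $X$ is of negative type if and only if there are points $p_x$ in a Euclidean space $H$ such that $d(x,y)=\frac12\|p_x-p_y\|^2$ for all $x,y\in X$. The matrix $Z_{tX}$ is then a Gaussian kernel matrix, and $t\to0$ is what approximation theorists call its flat limit. We analyse that limit using the filtration by vanishing moments, a standard tool in polynomial and Gaussian interpolation \cite{deBoorRon, Schaback}. We then compare the trace of an operator with its rank and Hilbert--Schmidt norm, in the spirit of Vyb\'iral's variant of the Schur product theorem \cite{Vybiral}.

\begin{theorem}\label{thm:neg}
If $X$ is a metric space of negative type with $n\geq2$ points, then $\lim_{t\to0}|tX|\leq n/2$. For $n\geq4$, every number in the interval $\left[1,\frac n2-2+\frac{2}{n-2}\right]$ is the small-scale limit of an $n$-point metric space of negative type.
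\end{theorem}

Fix points $p_x$ as above. For $v\in\R^X$ and $k\geq0$, put
\[
T_k(v)=\sum_{x\in X}v_x\,p_x^{\otimes k}\in H^{\otimes k},\qquad
F_k=\{v\in\R^X: T_j(v)=0\text{ for all }j<k\}.
\]
Thus $v\in F_k$ if and only if $\sum_xv_xf(p_x)=0$ for every polynomial $f$ on $H$ of degree less than $k$. The points $p_x$ are distinct, so $F_n=0$. Choose a complement $V_k$ to $F_{k+1}$ in $F_k$, and let $h_k=\dim V_k$. Then $\R^X=\bigoplus_kV_k$, the map $T_k$ takes $V_k$ isomorphically onto $T_k(F_k)$, and $h_0=1$.

We regard $T_{2k}(v)$ as a symmetric operator on $H^{\otimes k}$. Its trace is $\sum_xv_x\|p_x\|^{2k}$, and its norm as a tensor is its Hilbert--Schmidt norm. Put
\[
\rho_k=\max_{0\neq v\in V_{2k}}\frac{(\tr T_{2k}(v))^2}{\|T_{2k}(v)\|^2},
\]
with $\rho_k=0$ if $V_{2k}=0$. Note that $\rho_0=1$.

\begin{lemma}\label{lem:flat}
We have $\lim_{t\to0}|tX|=\sum_{k\geq0}4^{-k}\binom{2k}{k}\rho_k$.
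\end{lemma}

\begin{proof}
For a positive definite matrix $B$ and a vector $\ell$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\max_{w\neq0}\frac{(\ell^\top w)^2}{w^\top Bw}=\ell^\top B^{-1}\ell.
\end{equation}
Apply this to $Z_{tX}$ and $\one$, and substitute $w_x=v_xe^{t\|p_x\|^2/2}$. The denominator becomes $\sum_{x,y}v_xv_ye^{t\langle p_x,p_y\rangle}$, and expanding the exponentials yields
\begin{equation}\label{eq:variational}
|tX|=\max_{v\neq0}\frac{\left(\sum_{k}\frac{t^k}{2^kk!}\tr T_{2k}(v)\right)^2}{\sum_k\frac{t^k}{k!}\|T_k(v)\|^2}.
\end{equation}

Now change variables by writing $v=\sum_jt^{-j/2}v^{(j)}$ with $v^{(j)}\in V_j$. Since $T_k(v^{(j)})=0$ for $j>k$,
\[
t^{k/2}T_k(v)=\sum_{j\leq k}t^{(k-j)/2}T_k(v^{(j)})\longrightarrow T_k(v^{(k)})\quad\text{as }t\to0.
\]
For fixed $v^{(j)}$ these tensors grow at most exponentially in $k$, uniformly for $t\leq1$, so we may pass to the limit term by term. The linear and quadratic forms in \eqref{eq:variational} thus converge to
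\[
\sum_k\frac{\tr T_{2k}(v^{(2k)})}{2^kk!}\qquad\text{and}\qquad\sum_k\frac{\|T_k(v^{(k)})\|^2}{k!}.
\]
The limiting quadratic form is positive definite, so by \eqref{eq:CS} the maxima converge too. It is also block diagonal, so the limiting maximum is the sum of the maxima on the separate nonzero blocks. The odd blocks contribute nothing, and $V_{2k}$ contributes $(2k)!\,\rho_k/(2^kk!)^2$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $k\geq0$ we have $\rho_k\leq h_k$.
\end{lemma}

\begin{proof}
Let $v\in F_{2k}$ and $\zeta\in H^{\otimes k}$. Then $T_{2k}(v)\zeta=T_k(v')$, where $v'_x=v_x\langle p_x^{\otimes k},\zeta\rangle$. Since $v$ annihilates polynomials of degree less than $2k$, the vector $v'$ annihilates those of degree less than $k$; that is, $v'\in F_k$. So the image of $T_{2k}(v)$ lies in $T_k(F_k)$, which has dimension $h_k$. The operator $T_{2k}(v)$ therefore has at most $h_k$ nonzero eigenvalues, and the Cauchy--Schwarz inequality gives $(\tr T_{2k}(v))^2\leq h_k\|T_{2k}(v)\|^2$.
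\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $r$ be the largest index with $h_r>0$. Since $n\geq2$, we have $r\geq1$. If $k\geq1$ and $\rho_k\neq0$, then $k<2k\leq r$. Also $4^{-k}\binom{2k}{k}\leq\frac12$ for $k\geq1$. So Lemmas~\ref{lem:flat} and~\ref{lem:rank} give
\[
\lim_{t\to0}|tX|\leq1+\frac12\sum_{0<k<r}h_k=1+\frac{n-h_0-h_r}{2}\leq\frac n2.
\]

For the second statement we use joins of equilateral spaces as in \cite[\S3]{RY}, but with parts of very unequal size. Let $m=n-2\geq2$ and $0\leq\gamma\leq1-2/m$, and put
\[
\alpha=\frac{m(1+\gamma)}{m-1},\qquad\beta=2(1-\gamma).
\]
Let $X_\gamma$ consist of $m$ points at mutual distance $\alpha$ and two points at distance $\beta$, with all distances between the two parts equal to 1. This is a metric space, since $0<\alpha,\beta\leq2$. Taking the two parts as orbits, we have
\[
D_1=\begin{pmatrix}1+\gamma&1\\1&1-\gamma\end{pmatrix},\qquad
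D_2=\begin{pmatrix}\alpha(1+\gamma)&1\\1&\beta(1-\gamma)\end{pmatrix},
\]
and $v=(1,-1)^\top$ satisfies $D_1v=\gamma\one$ and $v^\top D_1v=0$.

Any vector on $X_\gamma$ with sum zero can be written as $x+y+y'$, where $x$ and $y$ have sum zero and are supported on the first and second part respectively, and $y'$ is constant on each part with totals proportional to $v$. The quadratic form of the distance matrix takes the value $-\alpha\|x\|^2-\beta\|y\|^2$ on this vector, so $X_\gamma$ is of negative type. By Lemma~\ref{lem:schur},
\[
\lim_{t\to0}|tX_\gamma|=1+\frac{2\gamma^2}{(1+\gamma)^2/(m-1)+(1-\gamma)^2}.
\]
This is continuous in $\gamma$. It equals 1 at $\gamma=0$, and at $\gamma=1-2/m$ it equals
\[
1+\frac{(m-2)^2}{2m}=\frac n2-2+\frac{2}{n-2}.
\]
The intermediate value theorem completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:neg}, the smallest space of negative type with a given small-scale limit $R>1$ has between $2R$ and $\lceil2R\rceil+4$ points. The family in the proof of \cite[Theorem 3.8]{RY} needs about $4R$ points when $R$ is large. For $n=5$, the space $X_{1/3}$ at the end of our family is \cite[Example 3.4]{RY}, with limit $7/6$.
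\end{remark}

\begin{thebibliography}{99}

\bibitem{AsaoGomi}
Y.~Asao and K.~Gomi, \emph{Geometric interpretation of magnitude}, preprint, 2025.

\bibitem{deBoorRon}
C.~de Boor and A.~Ron, \emph{On multivariate polynomial interpolation}, Constr. Approx. \textbf{6} (1990), 287--302.

\bibitem{Gomi}
K.~Gomi, \emph{Excess inertia of finite metric spaces}, preprint arXiv:2610.18132, 2026.

\bibitem{Kamiyama}
T.~Kamiyama, \emph{Small-scale magnitude below one for cyclic two-chunk finite metric spaces}, preprint arXiv:2606.00707, 2026.

\bibitem{Leinster2013}
T.~Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{Leinster2019}
T.~Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 247--264.

\bibitem{Meckes2013}
M.~W. Meckes, \emph{Positive definite metric spaces}, Positivity \textbf{17} (2013), 733--757.

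\bibitem{Pendyala}
V.~S. Pendyala, \emph{Thirteen results in magnitude theory}, preprint arXiv:2610.13958, 2026.

\bibitem{RY}
E.~Roff and M.~Yoshinaga, \emph{The small-scale limit of magnitude and the one-point property}, Bull. Lond. Math. Soc. \textbf{57} (2025); arXiv:2312.14497.

\bibitem{Schaback}
R.~Schaback, \emph{Multivariate interpolation by polynomials and radial basis functions}, Constr. Approx. \textbf{21} (2005), 293--317.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{Vybiral}
J.~Vyb\'iral, \emph{A variant of Schur's product theorem and its applications}, Adv. Math. \textbf{368} (2020), 107140.

\end{thebibliography}

\end{document}
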